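\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Widder's theorem for the filtration equation]{Validity and failure of Widder's theorem\\ for the filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Filtration equation; Widder theory; initial trace; uniqueness; potential analysis; subharmonic functions.}

\begin{abstract}
We ask whether a nonnegative solution of $u_t=\Delta\varphi(u)$ in $\R^N\times(0,T)$, subject to no condition at spatial infinity, is determined by its initial trace. For a general nonlinearity the answer is negative: in every dimension there are a smooth, strictly increasing $\varphi$, of growth arbitrarily close to linear, and a smooth datum with two nonnegative solutions. The answer is positive for every continuous nondecreasing $\varphi$ such that $\varphi(\lambda s)/\varphi(s)\to1$ as $\lambda\downarrow1$ and $s\to\infty$. No differentiability, nondegeneracy or distinction between slow and fast diffusion is needed. For nonlinearities ranging from linear to power growth we also characterize the initial traces, by one quadratic bound on the pressure. The proofs rest on the time monotonicity of potentials, combined with a dilation of time and a reflection inequality.
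\end{abstract}
\maketitle

\section{Introduction}

This paper deals with nonnegative solutions of the Cauchy problem for the \emph{filtration equation}
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta\varphi(u) & \text{in } S_T:=\R^N\times(0,T),\\
u=\mu & \text{on } \R^N\times\{0\}.
\end{cases}
\end{equation}
Here $N\ge1$, the function $\varphi$ is continuous and nondecreasing, and $\mu$ is a nonnegative Radon measure, possibly of infinite mass. Nothing is assumed about $u$ as $|x|\to\infty$.

\smallskip

For the heat equation, Widder \cite{Wi} discovered that the sign condition alone forces uniqueness. For $\varphi(s)=s^m$ with $m>1$, the corresponding theory is due to Aronson and Caffarelli \cite{AC} (initial traces), B\'enilan, Crandall and Pierre \cite{BCP} (existence), and Pierre \cite{Pi} and Dahlberg and Kenig \cite{DK1} (uniqueness). The case $m<1$ was treated by Herrero and Pierre \cite{HP}. Dahlberg and Kenig then extended the theory to two classes of nonlinearities for which $s\varphi'(s)/\varphi(s)$ lies between positive constants: a slow class \cite{DK2}, in which this ratio is at least $1+a$ for large $s$, and a fast class \cite{DK3}, in which it is at most $1-a$, for some $a>0$. The one-phase Stefan problem was studied separately in \cite{AK,Ko}. Accounts of these results can be found in \cite{DaK,Vaz}, and nonlocal counterparts in \cite{BSV,RC}.

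By contrast, the uniqueness theorem of Brezis and Crandall \cite{BrC} for bounded solutions needs nothing more than continuity and monotonicity of $\varphi$. It is therefore natural to ask whether Widder's theorem, too, holds for every filtration equation. To our knowledge this question has remained open, even for $\varphi(s)=s\log(e+s)$, which belongs to none of the above classes. Nonnegative solutions entering from infinity are known in hyperbolic space \cite{VazH}, but there the phenomenon is caused by the geometry.

\smallskip

We answer the question in the negative (Theorem \ref{thmnon}). We also prove that traces exist and determine the solution under a single mild condition on the oscillation of $\varphi$ at infinity (Theorems \ref{thmuni} and \ref{thmtr}). This condition is met by all the nonlinearities mentioned above, by all concave or regularly varying ones, and by many that alternate between slow and fast behaviour. Moreover, we remove the gap $a>0$ from the existence theory for the slow class: the Gaussian growth allowed by the heat equation and the power growth allowed by the porous medium equation are two instances of one necessary and sufficient condition (Theorem \ref{thmexi}).

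\smallskip

Our starting point is the potential method of Pierre \cite{Pi}, in the form used by Grillo, Muratori and Punzo \cite{GMP} for finite measures on Cartan--Hadamard manifolds. The potential of a nonnegative solution is monotone in time. By a mean-value property, its limit as $t\to0$ is determined by $\mu$ at \emph{every} point. Hence the potentials of two solutions are initially ordered once one of them is shifted in time, and a duality argument propagates the order. Topping and Yin \cite{TY} use potentials in a related way for logarithmic diffusion.

In \cite{Pi,GMP} the solutions have finite mass and are bounded for positive times. In the classical Widder theory these properties are replaced by pointwise growth estimates, which rely on the structure of $\varphi$. Our uniqueness proof uses no such estimate. Besides shifting one potential in time, we let its clock run slightly faster. The difference of the potentials then satisfies a differential inequality in which the solutions no longer appear. Its growth is controlled by reflecting a potential across the faces of a polytope, which reduces matters to one-dimensional travelling waves. Time dilations go back to B\'enilan and Crandall \cite{BC1} in the case of homogeneous equations, and Aleksandrov's reflection principle is used in \cite{AC} for compactly supported data. Neither homogeneity nor compact support is available here.

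\smallskip

Section \ref{Stat} contains the statements. Section \ref{Prel} collects preliminary tools, and Section \ref{Pot} develops the results on potentials. The existence theorem is proved in Section \ref{Exi}, and the uniqueness and trace theorems in Section \ref{Uni}. The counterexample is built in Section \ref{Non}.

\section{Statements of the main results}\label{Stat}

Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $\varphi(0)=0$ and $\varphi(1)>0$. If $\varphi\not\equiv0$, the last condition can be achieved by rescaling $u$. We set $\varphi=0$ on $(-\infty,0)$. Our main hypothesis is
\begin{equation}\tag{$H$}\label{H}
\lim_{\lambda\downarrow1}\,\limsup_{s\to\infty}\frac{\varphi(\lambda s)}{\varphi(s)}=1,
\end{equation}
a property known as intermediate regular variation \cite{Cl}. It holds, for instance, whenever $\varphi(s)/s^m$ is eventually nonincreasing for some $m$. It allows $\varphi$ to be bounded, or constant on arbitrarily long intervals. We define the \emph{pressure} by the Stieltjes integral
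\[
P(s):=\int_0^s\frac{d\varphi(\sigma)}{\max\{1,\sigma\}},\qquad P_\infty:=\lim_{s\to\infty}P(s)\in(0,\infty].
\]

\begin{den}\label{defsol}
A \emph{solution} in $S_T$ is a nonnegative function $u\in L^\infty_{\rm loc}(S_T)$ such that $u_t=\Delta\varphi(u)$ in the sense of distributions. We always take the representative that is weakly continuous in time. We say that $u$ has \emph{initial trace} $\mu$, or that it solves \eqref{P}, if
\[
\lim_{t\to0}\int_{\R^N}u(x,t)\chi(x)\,dx=\int_{\R^N}\chi\,d\mu\qquad\text{for all }\chi\in C_c(\R^N).
\]
\end{den}

\subsection{Existence and uniqueness results}
For the existence theorem we assume that $\varphi$ is locally Lipschitz on $[1,\infty)$ and that, for some $m\ge1$,
\begin{equation}\tag{$H'$}\label{H1}
\varphi(s)\le s\varphi'(s)\le m\,\varphi(s)\qquad\text{for a.e. }s\ge1 .
\end{equation}
This implies \eqref{H} and $P_\infty=\infty$.

\begin{thm}\label{thmexi}
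Assume \eqref{H1}, and let $\mu$ be a nonnegative Radon measure. Problem \eqref{P} has a solution for some $T>0$ if and only if
\begin{equation}\label{growth}
\sup_{R\ge1}\ \frac1{R^2}\,P\!\left(\frac{\mu(B_R)}{R^N}\right)<\infty .
\end{equation}
\end{thm}

For $\varphi(s)=s^m$ with $m>1$, condition \eqref{growth} reads $\mu(B_R)\le CR^{N+2/(m-1)}$. For $\varphi(s)=s\log^\alpha(e+s)$ with $\alpha\ge0$, it reads $\mu(B_R)\le\exp(CR^{2/(1+\alpha)})$.

The next two results require only \eqref{H}.

\begin{thm}\label{thmuni}
Assume \eqref{H}. Two solutions in $S_T$ with the same initial trace coincide.
\end{thm}

\begin{thm}\label{thmtr}
Assume \eqref{H}. Every solution $u$ in $S_T$ has a nonnegative Radon measure as initial trace, and $\varphi(u)\in L^1_{\rm loc}(\R^N\times[0,T))$.
\end{thm}

\subsection{Failure of uniqueness}
Hypothesis \eqref{H} cannot be dropped, nor can it be replaced by smoothness together with a superlinear upper bound.

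\begin{thm}\label{thmnon}
Let $N\ge1$, and let $\omega$ be any function with $\omega(s)\to\infty$ as $s\to\infty$. There exist $\varphi\in C^\infty([0,\infty))$, satisfying
\[
\varphi(0)=0,\qquad \varphi'>0\ \text{ in }(0,\infty),\qquad \varphi(s)\le s\,\omega(s)\ \text{ for large }s,
\]
and a nonnegative $u_0\in C^\infty(\R^N)$, such that problem \eqref{P} with $\mu=u_0\,dx$ has two different solutions in $S_{1/2}$. Both are locally bounded in $\R^N\times[0,1/2)$.
\end{thm}

\begin{oss}
We do not claim that \eqref{H} is necessary for uniqueness. In particular, convex nonlinearities of exponential growth are covered by neither Theorem \ref{thmuni} nor Theorem \ref{thmnon}.
\end{oss}

\section{Preliminaries on the nonlinearity and on comparison}\label{Prel}

\subsection{Consequences of \eqref{H}}
By \eqref{H} there is $\theta>1$ such that $\varphi(\theta s)\le2\varphi(s)$ for large $s$. By iteration, $\varphi(Ls)\le C_L(1+\varphi(s))$ for all $L\ge1$ and $s\ge0$.

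We call $\psi:\R\to[0,\infty)$ \emph{admissible} if it is continuous, nondecreasing, zero on $(-\infty,0]$, and bounded by a multiple of $1+\varphi$. For example, $\varphi$ is admissible. Under \eqref{H}, for each admissible $\psi$ and each $L\ge1$ there is $K\ge1$ such that
\begin{equation}\label{doub}
\psi\Big(L\sum_{j=1}^n s_j\Big)\le K\Big(1+\sum_{j=1}^n\varphi(s_j)\Big)\qquad\text{for all } n\le2N,\ s_j\ge0 .
\end{equation}

\begin{lem}\label{dil}
Assume \eqref{H}. For each $\lambda>1$ there is an admissible $\psi$ such that
\[
\varphi(a)-\lambda\varphi(b)\le\psi(a-b)\qquad\text{for all }a,b\ge0 .
\]
\end{lem}
\begin{proof}
Choose $\theta>1$ and $s_0$ such that $\varphi(a)\le\lambda\varphi(a/\theta)$ for $a\ge s_0$. Let $\kappa$ be the modulus of continuity of $\varphi$ on $[0,s_0]$, and put $L=\theta/(\theta-1)$. The function $\psi(s)=\kappa(s_+)+\varphi(Ls)$ is admissible. We may suppose that $\varphi(a)>\lambda\varphi(b)$, so that $a>b$. If $a\le s_0$, the left-hand side is at most $\kappa(a-b)$. If $a>s_0$, then $b<a/\theta$. Hence $a\le L(a-b)$ and $\varphi(a)\le\varphi(L(a-b))$.
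\end{proof}

\subsection{The travelling-wave profile}
For $0\le v<\sup\varphi$ let $\beta(v)=\min\{s\ge1:\varphi(s)\ge v\}$. Then $\varphi(\beta(v))=\max\{v,\varphi(1)\}$, and a change of variables gives $P(s)=\int_0^{\varphi(s)}dv/\beta(v)$. Let $h$ be the inverse of $v\mapsto\int_0^v dw/\beta(w)$. It is defined on $[0,P_\infty)$, and we extend it by zero to the negative axis. The function $h$ is convex, and its left derivative on $(0,P_\infty)$ is $h'=\beta(h)\ge1$. Therefore, wherever these expressions are defined,
\begin{equation}\label{h1}
h(P(s))=\varphi(s),\qquad h\le\varphi(h')\le h+\varphi(1).
\end{equation}
Put $G(r)=\int_0^rh$. If $P_\infty=\infty$, then for $r>0$ and $L\ge1$ we have
\begin{equation}\label{h2}
r\le h(r)\le rh'(r),\qquad Lh(r)\le h(Lr),\qquad \max\Big\{\frac{r^2}2,\frac r2h\Big(\frac r2\Big)\Big\}\le G(r)\le rh(r).
\end{equation}
If in addition \eqref{H} holds, then \eqref{doub}, \eqref{h1} and the superadditivity of $h$ give $P(Ls)\le K(1+P(s))$. Thus \eqref{growth} does not depend on the choice of the origin.

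\subsection{Comparison by duality}
For an open set $Q\subset\R^{N+1}$, let $\W(Q)$ be the space of continuous functions $W$ whose distributional derivatives $W_t$ and $\Delta W$ belong to $L^\infty_{\rm loc}(Q)$. Differential inequalities for such functions are understood almost everywhere. The following is a local version of the duality argument in \cite{Pi,GMP}.

\begin{lem}\label{comp}
Let $Q=\Omega\times(t_0,t_1)$, with $\Omega$ open and bounded. Let $\psi:\R\to\R$ be nondecreasing and $f\in L^\infty_{\rm loc}(Q)$. Suppose that $W,Z\in\W(Q)$ satisfy
\[
W_t\le\psi(f+\Delta W),\qquad Z_t\ge\psi(f+\Delta Z),
\]
and that $\limsup(W-Z)\le0$ at each point of $(\overline\Omega\times\{t_0\})\cup(\partial\Omega\times[t_0,t_1))$. Then $W\le Z$ in $Q$.
\end{lem}
\begin{proof}
Fix $\eta>0$, $s_1\in(t_0,t_1)$ and $\rho$ with $\Omega\subset B_\rho$. If the smooth open set $\Omega'\Subset\Omega$ is large enough and $s_0>t_0$ is close enough to $t_0$, then
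\[
E:=W-Z-\eta\big(1+\rho^2-|x|^2+t-t_0\big)
\]
is nonpositive on the parabolic boundary of $Q'=\Omega'\times(s_0,s_1)$. Where $\Delta W\le\Delta Z$ we have $W_t\le Z_t$. So at almost every point either $E_t\le-\eta$ or $\Delta E\ge2N\eta$. Since $E_t$ and $\Delta E$ are bounded in $Q'$, it follows that $E_t\le a\Delta E$ for a measurable function $a$ taking two positive values, one small and one large.

Take smooth functions $a_n$, lying between these two values, with $a_n\to a$ a.e. Given $0\le\chi\in C_c^\infty(\Omega')$, let $\zeta_n\ge0$ solve
\[
(\zeta_n)_t+\Delta(a_n\zeta_n)=0\ \text{ in }Q',\qquad \zeta_n=0\ \text{ on }\partial\Omega',\qquad \zeta_n(s_1)=\chi .
\]
We have $\frac d{dt}\int\zeta_n(-\Delta)^{-1}\zeta_n=2\int a_n\zeta_n^2$, where $(-\Delta)^{-1}$ is the Green operator of $\Omega'$. Hence $\{\zeta_n\}$ is bounded in $L^2(Q')$. On $\partial\Omega'$ both $E$ and the outer normal derivative of $a_n\zeta_n$ are nonpositive. Green's formula then yields
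\[
\int_{\Omega'}E(s_1)\chi\le\iint_{Q'}(E_t-a_n\Delta E)\,\zeta_n\le\iint_{Q'}(a-a_n)\,\zeta_n\,\Delta E\longrightarrow0 .
\]
Thus $E(s_1)\le0$ in $\Omega'$. We conclude by letting $\Omega'\uparrow\Omega$ and $\eta\to0$.
\end{proof}

\subsection{Classical facts}
Sections \ref{Exi} and \ref{Non} use the standard theory of bounded solutions, see \cite{BC2,Vaz}. For $0\le u_0\in C_c^\infty(\R^N)$, the Cauchy problem has a bounded solution in $C([0,\infty);L^1(\R^N))$, with $\nabla\varphi(u)\in L^2$, which satisfies the usual local energy inequalities. For smooth, strictly increasing $\varphi$, the Dirichlet problem on an interval with smooth bounded data has a bounded energy solution, and the comparison principle holds for both problems.

We also need Moser's estimate \cite[Chapter VI]{Li}. Let $w\ge0$ be a weak subsolution of $w_t=\operatorname{div}(a\nabla w)$ in $Q_r=B_r\times(-r^2,0)$, with $\nu\le a\le1/\nu$. Then
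\begin{equation}\label{moser}
\operatorname*{ess\,sup}_{Q_{r/2}}w\le C(N,\nu)\fint_{Q_r}w .
\end{equation}
Finally, we use Steinitz's theorem \cite{DGK}: an interior point of the convex hull of $E\subset\R^N$ is interior to the convex hull of at most $2N$ points of $E$.

\section{Auxiliary results in potential analysis}\label{Pot}

In this section we assume \eqref{H}.

\subsection{Subsolutions with zero initial data}
Let $\psi$ be admissible. A \emph{null subsolution} on a bounded interval $(t_0,t_1)$ is a function $W\in\W(\R^N\times(t_0,t_1))$ such that
\[
W_t\le\psi(\Delta W),\qquad W_+(t)\to0\ \text{ locally uniformly as }t\downarrow t_0 .
\]

\begin{lem}\label{null}
A null subsolution $W$ is nonpositive in each of the following cases:
\begin{itemize}
\item[(a)] $W$ is bounded above;
\item[(b)] $P_\infty=\infty$ and, for some $A\ge1$ and all large $R$, we have $W\le h(AR^2)$ in $[-R,R]^N\times(t_0,t_1)$;
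\item[(c)] $P_\infty<\infty$.
\end{itemize}
\end{lem}
\begin{proof}
We may take $t_0=0$. In case (a), Lemma \ref{comp} on large balls gives $W\le\eta|x|^2+\psi(2N\eta)t$, and we let $\eta\to0$.

In case (b), let $e$ range over the $2N$ vectors $\pm e_1,\dots,\pm e_N$, and set
\[
Z=\Lambda t+\frac1{R^2}\sum_eG(q_e),\qquad q_e=4AR\Big(x\cdot e-\frac R2\Big)+\Lambda R^2t .
\]
Then
\[
Z_t=\Lambda\Big(1+\sum_e h(q_e)\Big),\qquad \Delta Z=16A^2\sum_e h'(q_e).
\]
By \eqref{doub} and \eqref{h1} we can fix $\Lambda$, independent of $R$, such that $Z_t\ge\psi(\Delta Z)$. On the face $x\cdot e=R$ of the cube we have $q_e\ge2AR^2$, so $Z\ge h(AR^2)\ge W$ by \eqref{h2}. Lemma \ref{comp} gives $W\le Z$ in the cube.

If $x\in[-R/4,R/4]^N$ and $t\le A/\Lambda$, all the $q_e$ are nonpositive, so $W(x,t)\le A$. Letting $R\to\infty$ and using (a), we get $W\le0$ for $t\le A/\Lambda$. Finitely many repetitions cover $(0,t_1)$.

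In case (c), let $\hat h,\hat G,\hat P$ be the functions associated with $\hat\varphi(s)=\varphi(s)+\sqrt s$. Then $\hat P_\infty<\infty$, whereas
\[
\lim_{r\uparrow\hat P_\infty}\hat G(r)=\int_0^\infty\hat\varphi\,d\hat P\ge\int_1^\infty\frac{ds}{2s}=\infty .
\]
Fix $t_1'<t_1$. For $R^2\ge\hat P_\infty$, choose $r_R\in(0,\hat P_\infty)$ such that $R^{-2}\hat G(r_R)\ge W$ in $[-R,R]^N\times(0,t_1']$. The function $h_R(r)=\hat h(\min\{r,r_R\})$ satisfies $\varphi(h_R')\le h_R+\varphi(1)+1$. Define $Z$ as before, with $A=1$ and with $h_R$ and its primitive in place of $h$ and $G$. The constant $\Lambda$ is again independent of $R$. On the face $x\cdot e=R$ we have $q_e\ge r_R$, hence $Z\ge W$. We conclude as in (b).
\end{proof}

\subsection{The potential of a solution}
Let $u$ be a solution in $S_T$, and fix $t_*\in(0,T)$. The Laplacian is surjective on $\mathcal D'(\R^N)$, so there is $V_*$ with $\Delta V_*=u(t_*)$. We call
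\[
V(t):=V_*+\int_{t_*}^t\varphi(u(s))\,ds
\]
a \emph{potential} of $u$. It is determined up to a harmonic function of $x$. By the equation and elliptic regularity, $V\in\W(S_T)$ and
\begin{equation}\label{pot}
\Delta V=u,\qquad V_t=\varphi(u).
\end{equation}
Thus $V$ is subharmonic in $x$ and nondecreasing in $t$; our sign convention is opposite to that of \cite{GMP}. The limit $V_0(x):=\lim_{t\downarrow0}V(x,t)\in[-\infty,\infty)$ exists for every $x$.

\begin{lem}\label{V0}
The function $V_0$ is subharmonic and locally integrable, and $V(t)\to V_0$ in $L^1_{\rm loc}(\R^N)$.
\end{lem}
\begin{proof}
A decreasing limit of subharmonic functions on $\R^N$ either has these properties or is identically $-\infty$. In the second case $V(t)\to-\infty$ locally uniformly, by Dini's theorem. Fix $\delta\in(0,T/3)$ and $k>0$, and consider
\[
W(t)=k+V(t)-V(2t+\delta),\qquad 0<t<\delta .
\]
By \eqref{pot} and Lemma \ref{dil} with $\lambda=2$, this is a null subsolution. By monotonicity, $W\le k$. Lemma \ref{null}(a) gives $W\le0$, which is absurd since $k$ is arbitrary.
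\end{proof}

The next lemma provides points, in every direction, at which the potential has not increased too much.

\begin{lem}\label{wave}
Suppose that $P_\infty=\infty$. Let $V\in\W(S_T)$ satisfy $\Delta V\ge0$ and $V_t\ge\varphi(\Delta V)$, and suppose that $V_0=\lim_{t\downarrow0}V(t)$ is finite at the origin. Fix $T_1\in(0,T)$ and put $\Phi=V(T_1)-V_0$. Then there are $A,R_0\ge1$ with the following property. If $R\ge R_0$, $|e|=1$ and $\Omega$ is an open set with $0\in\Omega\subset\{x\cdot e<R\}$, then
\[
\Phi(z)\le h(AR^2)\qquad\text{for some }z\in\partial\Omega .
\]
\end{lem}
\begin{proof}
Fix $\tau\in(0,1]$ with $T_1+\tau<T$. Put $A=4/\tau$, $c=2R/\tau$ and $y=h(AR^2)$. By \eqref{h1}, the travelling wave
\[
Z(x,t)=c^{-2}\,G\big(c(x\cdot e-R)+c^2(t-T_1)\big)
\]
satisfies $Z_t\le\varphi(\Delta Z)$. In $\overline\Omega\times[T_1,T_1+\tau]$ it has bounded Laplacian, it vanishes at $t=T_1$, and it is at most $y$ by \eqref{h2}. Since $\varphi$ is locally uniformly continuous, for small $\eta>0$ the function
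\[
\tilde Z=Z-\eta|x|^2-(t-T_1)
\]
satisfies $\tilde Z_t\le\varphi(\Delta\tilde Z)$ there. Choose $\rho$ with $\eta\rho^2\ge y$.

Suppose that $\Phi>y$ on $\partial\Omega$. By monotonicity and compactness there is $\eps\in(0,T_1)$ such that $V(T_1)-V(\eps)>y$ on $\partial\Omega\cap\overline B_\rho$. For $t\ge T_1$ the function $Y=V-V(\eps)$ is nonnegative, and $Y_t\ge\varphi(\Delta V)\ge\varphi(\Delta Y)$. Lemma \ref{comp} in $(\Omega\cap B_\rho)\times(T_1,T_1+\tau)$ gives $Y\ge\tilde Z$. At the origin we obtain
\[
V(0,T_1+\tau)-V_0(0)\ge c^{-2}G(c^2\tau/2)-\tau\ge R^2/2-1 .
\]
This is false for large $R$.
\end{proof}

\subsection{A reflection inequality}
From now on $V$ is a potential of a solution $u$ in $S_T$. We fix $0<T'<T_1<T$, a continuous function $f\ge V_0$ on $\R^N$, and an admissible $\psi$. As above, $\Phi=V(T_1)-V_0\ge0$. We denote by $K$ the constant in \eqref{doub} for $L=1$. By Dini's theorem,
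\begin{equation}\label{dini}
(V(t)-f)_+\to0\qquad\text{locally uniformly as }t\downarrow0 .
\end{equation}

\begin{lem}\label{refl}
Let $0\le t_0<t_1\le T'$ with $K(t_1-t_0)\le T_1-T'$. Let $W$ be a null subsolution on $(t_0,t_1)$ such that $W\le V-f$. If $x_0$ is interior to the convex hull of $z_1,\dots,z_n$, with $n\le2N$, then
\[
W(x_0,t)\le\sum_{j=1}^n\Phi(z_j)+2N+T_1\qquad\text{for all }t\in(t_0,t_1).
\]
\end{lem}
\begin{proof}
Since $W\le\Phi$, we may suppose that no $z_j$ equals $x_0$. Let $\sigma_j$ be the reflection that exchanges $x_0$ and $z_j$. The polytope
\[
\Omega=\{x:\ |x-x_0|<|x-z_j|\ \text{ for all }j\}
\]
is bounded, because $\max_j e\cdot(z_j-x_0)$ has a positive minimum over unit vectors $e$. Each point of $\partial\Omega$ is fixed by at least one $\sigma_j$.

By \eqref{dini} there is $\eps\in(0,T')$ such that $V(\eps)\le f+1$ on $\partial\Omega$. For $t\in[t_0,t_1]$ put $t^*=T'+K(t-t_0)\in[T',T_1]$, and define
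\[
Y(x,t)=V(x,t^*)-V(x,\eps)+1,\qquad Z(x,t)=\sum_{j=1}^nY(\sigma_jx,t)+K(t-t_0).
\]
We have $0\le Y\le\Phi+1$ everywhere, and $Y\ge V-f\ge W$ on $\partial\Omega\times(t_0,t_1)$. Hence $Z\ge0$, and $Z\ge W$ on $\partial\Omega\times(t_0,t_1)$. Since $V(\eps)$ is subharmonic, \eqref{pot} and \eqref{doub} give
\[
\psi(\Delta Z)\le\psi\Big(\sum_j u(\sigma_jx,t^*)\Big)\le K\Big(1+\sum_j\varphi\big(u(\sigma_jx,t^*)\big)\Big)=Z_t .
\]
By Lemma \ref{comp}, $W\le Z$ in $\Omega\times(t_0,t_1)$. It remains to evaluate at $x_0$, where $\sigma_jx_0=z_j$.
\end{proof}

We can now prove the main result of this section, in which no growth condition appears.

\begin{pro}\label{key}
Let $W\in\W(S_{T'})$ satisfy $W_t\le\psi(\Delta W)$ and $W\le V-f$. Then $W\le0$.
\end{pro}
\begin{proof}
By \eqref{dini}, $W$ is a null subsolution. If $P_\infty<\infty$, we apply Lemma \ref{null}(c).

Let $P_\infty=\infty$. By Lemma \ref{V0} we can place the origin at a point where $V_0$ is finite. Lemma \ref{wave}, applied to half-spaces, shows that for $R\ge R_0$ the set
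\[
E_R=\{z:\ \Phi(z)\le h(AR^2)\}
\]
meets every hyperplane $\{x\cdot e=R\}$ with $|e|=1$. Hence the convex hull of $E_R$ contains the open ball $B_R$.

Divide $(0,T')$ into finitely many intervals of length at most $(T_1-T')/K$. On the first one, Steinitz's theorem and Lemma \ref{refl} give
\[
W\le2Nh(AR^2)+2N+T_1\qquad\text{in }B_R,\ \text{for all }R\ge R_0 .
\]
By \eqref{h2}, the hypothesis of Lemma \ref{null}(b) holds with a larger constant $A$. So $W\le0$ on the first interval. By continuity $W$ is then a null subsolution on the second one, and we proceed by induction.
\end{proof}

\section{Existence of solutions: proofs}\label{Exi}

In this section we assume \eqref{H1} and prove Theorem \ref{thmexi}. On $[1,\infty)$ the function $D(s):=\varphi(s)/s$ is nondecreasing, and $D(s)/s^{m-1}$ is nonincreasing.

\subsection{Necessity of the growth condition}
The function $g(s)=\int_1^{\max\{1,s\}}D$ is convex, and $g\le\varphi\le\varphi(1)+mg$. By Jensen's inequality, every average of a function $w\ge0$ satisfies
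\begin{equation}\label{jensen}
\varphi\Big(\fint w\Big)\le\varphi(1)+m\fint\varphi(w).
\end{equation}
Let $u$ solve \eqref{P}, and let $V$ be a potential of $u$. By Lemma \ref{V0} we have $\mu=\Delta V_0$, and we may suppose that $V_0(0)$ is finite. Fix $T_1\in(0,T)$ and put $\Phi=V(T_1)-V_0=\int_0^{T_1}\varphi(u)\,dt$.

Let $\bar V$ be the average of $V$ over rotations about the origin. By \eqref{jensen}, the radial function $\bar V(x,mt)+\varphi(1)t$ satisfies the hypotheses of Lemma \ref{wave} in $S_{T/m}$. Taking $\Omega=B_R$ and the time $T_1/m$, we get $\fint_{\partial B_R}\Phi\le h(AR^2)$ for large $R$. Since $\Phi$ is locally integrable, after enlarging $A$ we have
\[
\fint_{B_{2R}}\Phi\le h(AR^2)\qquad\text{for all }R\ge1 .
\]
Given $R\ge1$, pick $t\in(0,T_1)$ such that $\fint_{B_{2R}}\varphi(u(t))\le h(AR^2)/T_1$. By \eqref{jensen}, the number $s_R=\fint_{B_{2R}}u(t)$ satisfies $\varphi(s_R)\le Ch(AR^2)$. Here and below, $C$ is independent of $R$.

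Now test the identity $\mu=u(t)-\Delta(V(t)-V_0)$ with a standard cut-off function between $B_R$ and $B_{2R}$. Since $0\le V(t)-V_0\le\Phi$, we find
\[
\frac{\mu(B_R)}{R^N}\le C\Big(s_R+\frac{h(AR^2)}{R^2}\Big)\le C\big(s_R+Ah'(AR^2)\big).
\]
By \eqref{doub}--\eqref{h2}, $\varphi(\mu(B_R)/R^N)\le Ch(AR^2)\le h(CAR^2)$. As $\varphi=h\circ P$, this is \eqref{growth}.

\subsection{Sufficiency of the growth condition}
Under \eqref{H1} we have $h'(P(s))=s$ for $s\ge1$. So \eqref{growth} gives $\mu(B_R)\le R^Nh'(AR^2)$ for some $A\ge1$ and all $R\ge1$. Let $\mu_n\in C_c^\infty(\R^N)$ be the mollification at scale $1/n$ of the restriction of $\mu$ to $B_n$. Let $u_n$ be the bounded solution with datum $\mu_n$, and put $\Phi_n(t)=\int_0^t\varphi(u_n)\,ds$. Then
\begin{equation}\label{phin}
u_n=\mu_n+\Delta\Phi_n,\qquad (\Phi_n)_t=\varphi(\mu_n+\Delta\Phi_n).
\end{equation}
All constants below are independent of $n$.

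\smallskip
\emph{Step 1: local mass bounds.} Let $k_r\ge0$ be the radial function that vanishes outside $B_r$ and satisfies $\Delta k_r=|B_r|^{-1}\mathbf 1_{B_r}-\delta_0$. Its integral is a dimensional multiple of $r^2$. Set
\[
Y_n(x)=\int_{\R^N}k_{(1+|y|)/2}(x-y)\,\mu_n(y)\,dy\ge0 .
\]
On the support of the integrand, $\frac12(1+|y|)\le1+|x|\le\frac32(1+|y|)$. Hence $\{Y_n\}$ is bounded in $L^1_{\rm loc}(\R^N)$. Moreover, with $\rho=1+|x|^2$ and $A_1=32A$,
\[
0\le\mu_n+\Delta Y_n\le C\,\frac{\mu(B_{4(1+|x|)})}{(1+|x|)^N}\le Ch'(A_1\rho).
\]
Let $a(t)=A_1+\Lambda t$ for $t\le T:=A_1/\Lambda$, and let $Z=G(a\rho)/\rho$. By \eqref{h2},
\[
Z\ge\rho/2,\qquad \partial_\rho Z\le a^2h'(a\rho),\qquad \partial_\rho^2Z\le a^2h'(a\rho)/\rho .
\]
Therefore $\Delta Z\le(2N+4)(2A_1)^2h'(a\rho)$. By \eqref{doub}, \eqref{h1} and the inequality $h(a\rho)\ge1$, we can fix $\Lambda$ such that
\[
\varphi\big(\mu_n+\Delta(Y_n+Z)\big)\le\varphi\big(Ch'(a\rho)\big)\le\Lambda h(a\rho)=Z_t .
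\]
Each $\Phi_n$ is bounded in $S_T$, so Lemma \ref{comp} on large balls gives $\Phi_n\le Y_n+Z$. By \eqref{phin}, for each $R$ there is $M$ such that
\begin{equation}\label{mass}
\int_{B_{R+1}}u_n(t)\le M\qquad\text{for all }t\in(0,T).
\end{equation}

\emph{Step 2: local boundedness.} Let $S\ge2$. Suppose that $u_n\le2S$ in a cylinder of radius $r$ and height $r^2/D(S)$ contained in $B_{R+1}\times(0,T)$. On $[S/2,2S]$ the ratio $\varphi'/D(S)$ lies between two positive constants that depend only on $m$. After rescaling time, we can thus apply \eqref{moser} to $(u_n-S/2)_+$. By \eqref{mass}, $u_n\le S/2+C_*Mr^{-N}$ in the smaller cylinder. With the choice
\[
r=r(S):=(2C_*M/S)^{1/N},\qquad\tau(S):=r(S)^2/D(S),
\]
this bound reads $u_n\le S$.

Given $t\in(0,T)$, define $Q_j=B_{R_j}\times(t_j,T)$ by $R_0=R$, $t_0=t$ and
\[
R_{j+1}=R_j+r(2^jS),\qquad t_{j+1}=t_j-\tau(2^jS).
\]
All these cylinders lie in $B_{R+1}\times(0,T)$ provided that, for a suitable $C$,
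\begin{equation}\label{S}
S\ge C\qquad\text{and}\qquad S^{2/N}D(S)\ge C/t .
\end{equation}
We have shown that $u_n\le2^{j+1}S$ in $Q_{j+1}$ implies $u_n\le2^jS$ in $Q_j$. The former holds for large $j$, since $u_n$ is bounded. By backward induction, $u_n\le S$ in $B_R\times(t,T)$ whenever \eqref{S} holds.

For small $t$, choose $S$ so that the second inequality in \eqref{S} is an equality. Since $D(S)\le\varphi(1)S^m$, we get $D(S)\le Ct^{-\gamma}$ with $\gamma=Nm/(Nm+2)<1$. Hence
\begin{equation}\label{small}
\int_{B_R}\varphi(u_n(t))\le\varphi(1)|B_R|+MD(S)\le Ct^{-\gamma}.
\end{equation}

\emph{Step 3: passage to the limit.} Along a subsequence, $u_n\to u$ and $\varphi(u_n)\to v$ weakly$^*$ in $L^\infty_{\rm loc}(S_T)$. By the energy inequality, $\varphi(u_n)$ is locally bounded in $L^2_tH^1_x$, and so $(u_n)_t$ is locally bounded in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma, $u_n\to u$ locally strongly in $L^2_tH^{-1}_x$. Hence $u_n\varphi(u_n)\to uv$ in distributions.

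It follows that $(u-s)(v-\varphi(s))\ge0$ a.e.\ for every rational $s$, so that $v=\varphi(u)$. Thus $u$ is a solution in $S_T$. Finally, \eqref{phin} and \eqref{small} give
\[
\Big|\int u(t)\chi\,dx-\int\chi\,d\mu\Big|\le C\|\Delta\chi\|_\infty\,t^{1-\gamma}
\]
for $\chi\in C_c^\infty(B_R)$ and small $t$. Together with \eqref{mass}, this shows that $u$ has initial trace $\mu$. \qed

\section{Proof of the uniqueness result}\label{Uni}

\subsection{Strategy of proof}
The difference $V_1(t)-V_2(t+\delta)$ of two potentials, which is the quantity considered in \cite{Pi,GMP}, solves a linear equation $W_t=a\Delta W$. The coefficient $a$ is a difference quotient of $\varphi$ along the two solutions, and in our setting we have no control on it at infinity. If $t+\delta$ is replaced by $\lambda t+\delta$ with $\lambda>1$, Lemma \ref{dil} gives instead a closed inequality, to which Proposition \ref{key} applies. The constants degenerate as $\lambda\downarrow1$, but they do not appear in the conclusion.

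\subsection{Proof of Theorem \ref{thmuni}}
Let $u_1,u_2$ solve \eqref{P}, and let $V_1,V_2$ be potentials of them. By Lemma \ref{V0}, the limits $V_{1,0}$ and $V_{2,0}$ are subharmonic, and both have Laplacian $\mu$. After adding a harmonic function to $V_2$, they agree almost everywhere. A subharmonic function is at each point the limit of its means over shrinking balls. Hence $V_{1,0}=V_{2,0}$ \emph{everywhere}.

Fix $\lambda>1$ and $\delta,T'>0$ with $\lambda T'+\delta<T$, and set
\[
W(x,t)=V_1(x,t)-V_2(x,\lambda t+\delta)\qquad\text{in }S_{T'} .
\]
By \eqref{pot} and Lemma \ref{dil},
\[
W_t=\varphi\big(u_1(t)\big)-\lambda\varphi\big(u_2(\lambda t+\delta)\big)\le\psi\big(u_1(t)-u_2(\lambda t+\delta)\big)=\psi(\Delta W).
\]
The function $f=V_2(\delta)$ is continuous. Since $V_2$ is nondecreasing in time, $f\ge V_{2,0}=V_{1,0}$ and $W\le V_1-f$. Proposition \ref{key} gives $W\le0$.

Letting $\delta\downarrow0$ and $\lambda\downarrow1$, we obtain $V_1\le V_2$ in $S_T$. By symmetry $V_1=V_2$, and so $u_1=\Delta V_1=\Delta V_2=u_2$. \qed

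\subsection{Proof of Theorem \ref{thmtr}}
By Lemma \ref{V0}, $u(t)=\Delta V(t)$ converges in distributions to the nonnegative Radon measure $\Delta V_0$. Since $u\ge0$, the convergence extends to test functions in $C_c(\R^N)$. Moreover, $\int_0^t\varphi(u)\,ds=V(t)-V_0$ is locally integrable for each $t<T$. \qed

\section{Proof of the nonuniqueness result}\label{Non}

It suffices to prove Theorem \ref{thmnon} for $N=1$, since a solution on the line is also a solution in $\R^N$. The datum consists of long blocks of density $a_k$, separated by empty gaps, and $\varphi$ rises very steeply just above each level $a_k$. In one solution the blocks never meet. In the other, each block is pushed from the right, closes the gap on its left in a time of order $2^{-k}$, and then pushes the next block. These times are summable, so the process can start at infinity.

\subsection{The nonlinearity and the datum}
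Set $x_0=a_0=1$ and, for $k\ge1$,
\[
x_k=10^6\,4^k\,x_{k-1},\qquad \ell_k=\sqrt{x_{k-1}x_k}=10^{-3}\,2^{-k}x_k .
\]
For $k\ge1$ choose $a_k\ge4a_{k-1}$ such that $\omega(s)\ge4\ell_{k+1}^2$ for all $s\ge a_k$. Put $\eps_k=1/x_{k+1}$. Let $U\in C^\infty([0,\infty))$ satisfy $U'>0$, $U(\xi)=\xi$ on $[0,1]$, and
\[
U(x_k)=a_k,\qquad U(x_{k+1}-1)=a_k+\eps_k\qquad\text{for all }k\ge0 .
\]
We define $\varphi$ by
\[
\varphi(U(\xi))=\int_0^\xi J,\qquad J(\xi):=\int_0^\xi\eta\,U'(\eta)\,d\eta .
\]
Then $\varphi$ is smooth, $\varphi(s)=s^3/6$ on $[0,1]$, and $\varphi'>0$ in $(0,\infty)$. Since $\varphi(U)''=\xi U'$, the function
\[
\bar u(x,t)=U\Big(\frac{x_+}{\sqrt{1-2t}}\Big)
\]
is a solution in $S_{1/2}$.

Let $p(s)=\int_0^s\varphi'(\sigma)\,d\sigma/\sigma$, so that $p(U(\xi))=\int_0^\xi J/U$. We have $J\le\xi U$ everywhere, and $J\le x_ka_k+1\le2x_kU$ on $[x_k,x_{k+1}-1]$. Hence $p(a_{k+1})-p(a_k)\le3\ell_{k+1}^2$. As $p(1)=1/4$, it follows that
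\begin{equation}\label{pk}
p(a_k)\le4\ell_k^2\qquad\text{for }k\ge1 .
\end{equation}
In particular, $\varphi(s)\le sp(s)\le4\ell_{k+1}^2s\le s\,\omega(s)$ for $s\in[a_k,a_{k+1}]$ and $k\ge1$, as required.

For $k\ge1$ put $z_k=x_{k+1}-7\ell_{k+1}$. On $[x_k,\infty)$ we have
\[
J\ge(x_k-1)(a_k-a_{k-1}-1)\ge a_kx_k/4 .
\]
Since $z_k-x_k\ge x_{k+1}/2$ and $z_k\le x_{k+1}-1$, this gives
\begin{equation}\label{bk}
b_k:=\frac{a_kx_kx_{k+1}}8\le\varphi(U(z_k))\le\varphi(a_k+\eps_k).
\end{equation}
By \eqref{bk} and the inequality $p(s)\ge\varphi(s)/s$, the function $p$ is an increasing bijection of $[0,\infty)$.

Let $I_k=[x_k,x_{k+1}-6\ell_{k+1}]$. Choose smooth functions $u_{0,k}$, supported in $I_k$, with $0\le u_{0,k}\le a_k$ and $u_{0,k}=a_k$ on $[x_k+\ell_k,z_k]$. The datum is
\[
u_0=\sum_{k\ge1}u_{0,k}\le\bar u(\cdot,0).
\]

\subsection{A solution in which the gaps stay open}
For $c>0$ and $\xi\in\R$, the functions $p^{-1}\big(c\,(\pm(x-\xi)+ct)_+\big)$ are solutions. Indeed, they satisfy $\varphi(u)_x=\pm cu$ and $u_t=\pm cu_x$. Take $c=2\ell_k$, and place the initial front $\xi$ at distance $2\ell_k$ to the left or to the right of $I_k$. By \eqref{pk}, the corresponding wave lies above $u_{0,k}$ at $t=0$.

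By comparison, for $t<1/2$ the bounded solution with datum $u_{0,k}$ is supported within distance $3\ell_k$ of $I_k$. These supports are disjoint and form a locally finite family. So the sum $\underline u$ of these solutions solves \eqref{P} in $S_{1/2}$ with datum $u_0$, and
\begin{equation}\label{open}
\underline u=0\qquad\text{in }(x_k-5\ell_k,x_k-3\ell_k)\times(0,1/2),\ \text{for all }k\ge1 .
\end{equation}

\subsection{A solution in which the gaps close}
Let $u_n$ solve the Dirichlet problem in $(-1,z_n)\times(0,1/2)$, with initial datum $u_0$ and lateral data $\bar u$. By comparison, $0\le u_{n+1}\le u_n\le\bar u$ on the domain of $u_n$. The decreasing limit $u$ vanishes for $x\le0$. Extended by zero, it is locally bounded in $\R\times[0,1/2)$. By dominated convergence in the weak formulation, it solves \eqref{P} with datum $u_0$.

The function $\Phi_n(t)=\int_0^t\varphi(u_n)\,ds$ is nonnegative, nondecreasing in $t$, and continuous up to the parabolic boundary. By the equation and \eqref{bk},
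\begin{equation}\label{start}
(\Phi_n)_t=\varphi\big(u_0+(\Phi_n)_{xx}\big),\qquad\Phi_n(z_n,t)\ge b_nt .
\end{equation}
Put $\alpha_k=x_k-9\ell_k$, and define $\theta_k$ on $[\alpha_k,z_k]$ by
\[
\theta_k''=\eps_k+a_k\mathbf 1_{\{x<x_k+\ell_k\}},\qquad\theta_k(\alpha_k)=\theta_k'(\alpha_k)=0 .
\]
Then $u_0+\theta_k''\ge a_k+\eps_k$ and $0\le\theta_k'\le11a_k\ell_k$. We set
\[
y_k:=11a_k\ell_kx_{k+1}\ge\max\theta_k,\qquad\tau_k:=\frac{y_k}{b_k}=\frac{88}{1000}\,2^{-k}.
\]
We claim that, for $1\le k\le n$ and $t_0\in(0,1/4)$,
\begin{equation}\label{step}
\Phi_n(z_k,t_0)\ge y_k\quad\Longrightarrow\quad\Phi_n(\cdot,t_0+\tau_k)\ge\theta_k\ \text{ on }[\alpha_k,z_k].
\end{equation}
Indeed, consider $Z(x,t)=\theta_k(x)-y_k+b_k(t-t_0)$ for $t\in[t_0,t_0+\tau_k]$. By \eqref{bk}, $Z_t\le\varphi(u_0+Z_{xx})$. Moreover, $Z\le0$ for $t=t_0$ and for $x=\alpha_k$, while $Z\le y_k$ for $x=z_k$. Lemma \ref{comp}, which does not use \eqref{H}, gives \eqref{step}.

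For $k\ge2$ we have $z_{k-1}=\alpha_k+2\ell_k$, and therefore
\[
\theta_k(z_{k-1})\ge2a_k\ell_k^2=2a_kx_{k-1}x_k\ge11a_{k-1}\ell_{k-1}x_k=y_{k-1}.
\]
So the conclusion of \eqref{step} for $k$ is its hypothesis for $k-1$, at time $t_0+\tau_k$. By \eqref{start}, the hypothesis holds for $k=n$ at time $\tau_n$. Since $\tau_n+\sum_{k\ge1}\tau_k<1/4$, we conclude that $\Phi_n(\cdot,1/4)\ge\theta_k$ on $[\alpha_k,z_k]$ for all $k\le n$. Letting $n\to\infty$, we find
\[
\int_0^{1/4}\varphi(u(x,t))\,dt\ge\theta_k(x)>0\qquad\text{for a.e. }x\in(x_k-5\ell_k,x_k-3\ell_k).
\]
In view of \eqref{open}, $u\ne\underline u$. This proves Theorem \ref{thmnon}. \qed

\end{document}
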